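# THE HAMILTONIAN STRUCTURE OF ARITHMETIC PAINLEVÉ VI: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

ABSTRACT. *Buium and Manin showed that their $p$-adic Painlevé VI equation is Hamiltonian and computed its Euler–Lagrange form (cf. [BuMa13]). We derive these results from one identity between 2-forms on the second $p$-jet space and one elementary integration. The formulas for the Euler–Lagrange form then hold globally and with integral coefficients.*

## Introduction and brief summary

The subject of this note is the main result of [BuMa13], Proposition 4.4. It says that the arithmetic Painlevé VI equation $f=\psi-\phi(r)=0$ defines a Hamiltonian generalised flow and that the symplectic form $\eta$ has a canonical primitive. It also gives two formulas for the Euler–Lagrange form. The equation combines the Fuchs–Manin form of Painlevé VI ([Ma96]) with Buium's differential character $\psi$ ([Bu95]).

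The only earlier proof known to us is the original one; the survey [Bu18], sec. 3.2, restates the first two assertions without proof. That proof passes to power series over the fraction field and expands $\psi$ in terms of the formal logarithm. It then computes with an auxiliary Frobenius lift on the curve and a second Frobenius operator induced by the equation.

None of these devices is needed. Buium and Manin compute $\phi^*\eta$ modulo $f$ and $df$. Before reduction, their computation reads
$$
(\phi^*-\mu)\,\eta=p\,\omega^{(1)}\wedge df .
$$
This identity makes a certain 1-form on the second jet space closed. Closedness forces that form to come from the first jet space, and both Euler–Lagrange formulas follow at once.

Sec. 1 and 2 fix notation and state the facts quoted from [Bu05]. Sec. 3 contains the theorem and its whole proof, which uses no result of [BuMa13]. Sec. 4 compares the statement with the original one, in which one sign has to be corrected. References to [BuMa13] are to the arXiv text.

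## 1. Forms on $p$-jet spaces: background

Let $p\ge5$ be a prime, $R=W(\overline{\mathbf F}_p)$, and $\phi$ the Frobenius automorphism of $R$. A bar denotes reduction modulo $p$.

**1.1. Jet spaces.** Let $Y$ be a smooth affine curve over $R$ with irreducible closed fibre and an étale coordinate $T$. By [Bu05], Proposition 3.13, the functions on its $n$-th $p$-jet space form the $p$-adically completed polynomial ring
$$
A^n:=\mathcal O(J^n(Y))=\mathcal O(Y)[T',\dots,T^{(n)}]^{\wedge}.
$$
In particular, $A^n$ has no $p$-torsion and $A^n/pA^n$ is a domain.

The map $\phi$ extends to compatible ring homomorphisms $\phi:A^n\to A^{n+1}$ with $\phi(a)\equiv a^p \bmod p$ and
$$
\phi(T^{(i)})=(T^{(i)})^p+pT^{(i+1)}. \tag{1.1}
$$

**1.2. Vertical forms.** Write $\Omega^i_n$ for the module of $p$-adically continuous $i$-forms on $J^n(Y)$ relative to $R$. The $A^n$-module $\Omega^1_n$ is free on $dT,\dots,dT^{(n)}$. The pull-back $\phi^*$ commutes with $d$ and $\wedge$, and by (1.1) it is divisible by $p$ on 1-forms.

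Fix an invertible 1-form $\omega=h\,dT$ on $Y$ and put $\omega^{(i)}:=(\phi^*/p)^i\omega$. These forms are closed, because $\omega$ is. Induction using (1.1) gives
$$
\omega^{(i)}\equiv\phi^i(h)\,dT^{(i)} \mod (dT,\dots,dT^{(i-1)}). \tag{1.2}
$$
Hence $\omega^{(0)},\dots,\omega^{(n)}$ is another basis of $\Omega^1_n$, and
$$
\eta:=\omega^{(0)}\wedge\omega^{(1)}
$$
is *symplectic*, that is, a basis of $\Omega^2_1$.

Define $\partial$ on $\mathcal O(Y)$ by $ds=(\partial s)\,\omega$. Applying $\phi^*$, we get
$$
d\phi(s)=p\,\phi(\partial s)\,\omega^{(1)}. \tag{1.3}
$$

**1.3. Flows.** For $f\in A^2$ put
$$
B:=A^2/(f),\qquad Z:=\operatorname{Spf}B,\qquad \Omega'_Z:=\Omega^1_2/\langle f\Omega^1_2,\,df\rangle .
$$
The *restriction to $Z$* of a form is its image in the exterior algebra of $\Omega'_Z$. This algebra inherits the differential $d$. The following notions come from [BuMa13], 4.2–4.3.

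**1.3.1. Definition.** *a) The function $f$ defines a generalised canonical $\delta$-flow on $J^1(Y)$ if the map $B\otimes_{A^1}\Omega^1_1\to\Omega'_Z$ has zero kernel and some power of $p$ kills its cokernel.*

*b) This flow is Hamiltonian with respect to $\eta$, with eigenvalue $\mu\in pR$, if $(\phi^*-\mu)\eta$ restricts to zero on $Z$.*

*c) The canonical 1-forms are the forms $\nu=g\,\omega$ with $g\in A^1$. If the flow is Hamiltonian and $d\nu=\eta$, the Euler–Lagrange form $\epsilon$ is the restriction of $\frac1p(\phi^*-\mu)\nu$ to $Z$.*

## 2. Painlevé VI and its differential

**2.1. The character.** Let $E/R$ be an elliptic curve with no lift of Frobenius, and let $\omega$ be an invertible 1-form on $E$. Let $\psi\in\mathcal O(J^2(E))$ be the associated canonical $\delta$-character of order 2. We need one property of it ([Bu05], Definition 7.24 and p. 203), which is also the starting point of [BuMa13]:
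$$
d\psi=p\,\omega^{(2)}+\lambda_1\omega^{(1)}+\lambda_0\omega^{(0)},\qquad \lambda_1\in R,\quad \lambda_0\in R^\times. \tag{2.1}
$$

**2.2. The equation.** From now on $Y\subset E$ is an affine open set that meets the closed fibre and has an étale coordinate. For any $r\in\mathcal O(Y)$ put
$$
f:=\psi-\phi(r),\qquad \mu:=p\lambda_0 .
$$
By (1.3) and (2.1),
$$
df=p\,\omega^{(2)}+\bigl(\lambda_1-p\,\phi(\partial r)\bigr)\omega^{(1)}+\lambda_0\omega^{(0)}. \tag{2.2}
$$

Painlevé VI proper is the case $Y=E\setminus E[2]$, $T=x$, $\omega=dx/y$ in Weierstrass coordinates, with $r=\sum_{j=0}^3\alpha_j\tau_j^*(y)$. Here $\alpha_j\in R$, and the $\tau_j$ are the translations by the points of $E[2]$. In this case $r=\partial s$ for $s=\sum_j\alpha_j\tau_j^*(x)$.

## 3. Hamiltonian formalism

**3.1. Classical case.** Our model is a standard computation with vertical forms in the calculus of variations (cf. [Ol93], sec. 5.4). It serves only as motivation.

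For Newton's equation take $f=z''-r(z)$, $\nu=-z'dz$ and $\eta=d\nu=dz\wedge dz'$. The total time derivative $D_t$ satisfies $D_t\eta=dz\wedge df$. Therefore $f\,dz+D_t\nu$ is closed. Since this form contains no $dz''$, its coefficients cannot depend on $z''$. Up to sign, it is the differential of the Lagrangian.

**3.2. Arithmetical case.** We replace $D_t$ by $\frac1p(\phi^*-\mu)$. Since $\phi^*\omega^{(i)}=p\,\omega^{(i+1)}$, formula (2.2) gives the following identity on all of $J^2(Y)$:
$$
(\phi^*-\mu)\eta=p^2\,\omega^{(1)}\wedge\omega^{(2)}+p\lambda_0\,\omega^{(1)}\wedge\omega^{(0)}=p\,\omega^{(1)}\wedge df. \tag{3.1}
$$

**3.3. Theorem** (Buium–Manin). *In the setting of sec. 2:*

*1) For every $r\in\mathcal O(Y)$, the equation $f=0$ defines a generalised canonical $\delta$-flow on $J^1(Y)$. This flow is Hamiltonian with respect to $\eta$, with eigenvalue $\mu$.*

*2) The form $\eta$ has a canonical primitive $\nu$. For every such $\nu$, the Euler–Lagrange form $\epsilon$ is closed.*

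*3) For every such $\nu$, the form $\epsilon$ is the restriction of a closed 1-form $\tilde\epsilon$ on the first jet space $J^1(Y)$, and on $J^2(Y)$ we have*
$$
\tilde\epsilon=f\,\omega^{(1)}+\frac1p(\phi^*-\mu)\nu . \tag{3.2}
$$

*4) Suppose that $r_1,r_2,s\in\mathcal O(Y)$ satisfy $r_2-r_1=\partial s$. Let $\tilde\epsilon_1,\tilde\epsilon_2$ be the forms attached to $r_1,r_2$ and to the same $\nu$. Then on $J^1(Y)$ we have*
$$
\tilde\epsilon_1-\tilde\epsilon_2=\frac1p\,d\phi(s).
$$

**Proof.** 1) Since $\lambda_0$ is a unit, (2.2) shows that $p$ does not divide $f$. If $pa=fb$ in $A^2$, then $p$ divides $b$ because $A^2/pA^2$ is a domain, and hence $f$ divides $a$. Thus $B$ has no $p$-torsion. Now
$$
\Omega'_Z=\bigl(B\omega^{(0)}\oplus B\omega^{(1)}\oplus B\omega^{(2)}\bigr)/B\,df ,
$$
and the $\omega^{(2)}$-coefficient of $b\,df$ is $pb$, which vanishes only for $b=0$. So $B\omega^{(0)}\oplus B\omega^{(1)}$ injects into $\Omega'_Z$, with cokernel $B/pB$. The Hamiltonian property is the restriction of (3.1) to $Z$.

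2) Let $D=\partial/\partial T'$ on $A^1$. By (1.2), $\eta=-\phi(h)\,dT'\wedge\omega$. So $d(g\omega)=\eta$ means $Dg=-\phi(h)$.

For $a\in\mathcal O(Y)$ we have $d\phi(a)=\phi(da/dT)\,d(T^p+pT')$, and therefore $D\phi(a)=p\,\phi(da/dT)$. Hence $D^n\phi(h)\in p^nA^1$. As $v_p((n+1)!)\le n/(p-1)$, the series
$$
g:=\sum_{n\ge0}\frac{(-T')^{n+1}}{(n+1)!}\,D^n\phi(h) \tag{3.3}
$$
has its terms in $A^1$ and converges there. Its derivative telescopes to $Dg=-\phi(h)$, as required. That $\epsilon$ is closed will follow from 3).

3) Let $\nu=g\omega$ be any canonical primitive of $\eta$. Let $\tilde\epsilon\in\Omega^1_2$ denote the right-hand side of (3.2). It restricts to $\epsilon$ on $Z$, and (3.1) gives
$$
d\tilde\epsilon=df\wedge\omega^{(1)}+\omega^{(1)}\wedge df=0 .
$$
We must show that $\tilde\epsilon$ comes from $J^1(Y)$. We have
$$
\tilde\epsilon=w\,\omega^{(1)}-\lambda_0\,g\,\omega^{(0)},\qquad w:=f+\phi(g).
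$$
By (1.2), the coefficient of $\omega^{(2)}\wedge\omega^{(1)}$ in $d\tilde\epsilon$ is a unit times $\partial w/\partial T''$. Hence $\partial w/\partial T''=0$. Since $A^1$ is torsion-free, $w\in A^1$, and so $\tilde\epsilon\in\Omega^1_1$.

4) The last term of (3.2) does not depend on $r$. By (1.3),
$$
\tilde\epsilon_1-\tilde\epsilon_2=\phi(r_2-r_1)\,\omega^{(1)}=\phi(\partial s)\,\omega^{(1)}=\frac1p\,d\phi(s).\qquad\square
$$

*Remarks.* a) The series (3.3) is Bernoulli's formula for repeated integration by parts. It gives the same primitive that [BuMa13] obtains from the formal logarithm, and it converges by the same estimate. The linear algebra in 1) is that of the case $m=0$ of [BuMa13], Corollary 5.3.3. We have added the check that $B$ has no $p$-torsion.

b) The proof shows that the equation can be written as $\phi(g)=w$ with $g,w\in A^1$: the Frobenius transform of the momentum is a function on phase space. This resembles the momentum-matching form of the discrete Euler–Lagrange equations (cf. [MaWe01]).

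## 4. Comparison with the original statement

**4.1. Power series.** In [BuMa13], assertions 3) and 4) are stated after expansion in the rings
$$
\mathcal A_2=K[[T,T']]\subset\mathcal A_3=K[[T,T',T'']],\qquad K=R[1/p].
$$
There $\epsilon$ is regarded as an element of $\Omega_{\mathcal A_2}$, namely as the preimage of the class of $\frac1p(\phi^*-\mu)\nu$ under
$$
\Omega_{\mathcal A_2}\to\Omega_{\mathcal A_3}/\langle f\Omega_{\mathcal A_3},df\rangle. \tag{4.1}
$$
By Theorem 3.3, the expansion of $\tilde\epsilon$ lies in $\Omega_{\mathcal A_2}$ and maps to that class. So the original formulas are the expansions of ours, subject to the correction in 4.2.

Strictly speaking, (4.1) is invertible only when $f$ vanishes at the origin, since otherwise $f$ is a unit of $\mathcal A_3$. The computation in [BuMa13] makes sense in either case. It replaces $\phi^2(L)$ by $\phi^2(L)-pf$, where $dL=\omega$. This adds $f\omega^{(1)}$ to $\frac1p(\phi^*-\mu)\nu$, and so again gives $\tilde\epsilon$.

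**4.2. The sign.** Assertion 3) of [BuMa13] is printed with a minus sign where (3.2) has a plus. The slip occurs in the step of the computation that rewrites $-\mu\nu$, which equals $-\phi^*\nu+(\phi^*-\mu)\nu$.

The printed sign cannot be right. Together with (3.2) it would give $(\phi^*-\mu)\nu=0$. But the $\omega^{(0)}$-coefficient of this form is $-\mu g$, and $g\neq0$ because $dg\wedge\omega=\eta$. The conclusion drawn in [BuMa13], that $\epsilon\equiv f\omega^{(1)}$ modulo the image of $\phi^*-\mu$, is unaffected.

**4.3. Remark.** Although this is not needed above, $\tilde\epsilon$ is the *only* form on $J^1(Y)$ that restricts to $\epsilon$. By assertion 1), it suffices to show that $A^1\cap fA^2=0$.

First, $f$ is not a unit of $A^2$. Otherwise $\bar f$, and with it $\bar\psi=\bar f+\bar r^{\,p}$, would lie in $\mathcal O(\bar Y)$. Since $\bar\psi$ is regular on the closed fibre of $J^2(E)$, a locally trivial $\mathbf A^2$-bundle over $\bar E$, it would be a regular function on $\bar E$. It would then be constant, contrary to (2.1).

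Now $A^2$ is a Noetherian domain, so a non-zero $a\in A^1\cap fA^2$ could be written as $f^nb$ with $n\ge1$ and $b\notin fA^2$. The $\omega^{(2)}$-coefficient of $da$ is zero, which by (2.2) gives $npb\in fA^2$. This is impossible, because the $\mathbf Z_p$-algebra $B$ has no $p$-torsion.
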